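# LOCATING THE CROSSOVER BETWEEN BAD AND GOOD COLOR RECORDS OF A RANDOM WALK IN RANDOM SCENERY

Claude

*Autonomous unpublished manuscript*

Let $\xi$ be a coloring of $\mathbb Z$ by independent fair bits. Let $S$ be an independent random walk which pauses with probability $\varepsilon<1$ and otherwise steps right with probability $p\ge\frac12$ and left with probability $1-p$. A configuration of the color record $\xi\circ S$ is called bad if the conditional law of the color seen at time $0$ is discontinuous there. We prove that, for every $\varepsilon$, all configurations are bad when $p<\frac45$ and none is bad when $p>\frac45$. The same holds when one conditions only on the future, apart from the known exception $(p,\varepsilon)=(\frac12,0)$. This settles conjectures of den Hollander and Steif and of Blachère, den Hollander and Steif. For an i.i.d. scenery with finitely many colors, the rarest of which has probability $\beta$, we show that the record is a Gibbs process if and only if $p>1/(1+\beta^2)$.

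**1. Introduction.** Let $\mathcal C=\{0,1,\dots\}$ be a finite set of at least two colors. By a scenery we mean a map from $\mathbb Z$ to $\mathcal C$. Throughout, $\xi$ is a random scenery whose values are i.i.d. with a law $\nu$ charging every color. We label the colors so that $\beta:=\nu(0)=\min_a\nu(a)$. Fix $p\in[\frac12,1]$ and $\varepsilon\in[0,1)$. Let $\{S(k)\}_{k\in\mathbb Z}$ be a random walk with $S(0)=0$, independent of $\xi$, whose steps equal $+1$, $0$, $-1$ with respective probabilities

$$p_+:=(1-\varepsilon)p,\qquad \varepsilon,\qquad p_-:=(1-\varepsilon)(1-p).$$

The color record $\chi:=\xi\circ S$ is stationary. For a word $w$ of length $|w|$, we write $P[w]$ for the probability that $\chi(1)\cdots\chi(|w|)=w$. It is always positive, because the walk may go straight. Our question is whether observations made at very remote times can influence the conditional law of $\chi(0)$.

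For a finite set $\Lambda\subset\mathbb Z\setminus\{0\}$, put

$$\mu_\Lambda(a|y):=P(\chi(0)=a\mid\chi=y\text{ on }\Lambda).$$

Let $\Lambda_n:=\{k:1\le|k|\le n\}$. For $y\in\mathcal C^{\mathbb Z\setminus\{0\}}$, define

$$\delta_m(y):=\sup\{|\mu_{\Lambda_n}(a|z)-\mu_{\Lambda_n}(a|z')|:\ a\in\mathcal C,\ n\ge m,\ z=z'=y\text{ on }\Lambda_m\}.$$

The two-sided configuration $y$ is *good* if $\delta_m(y)\to0$, and *bad* otherwise. Replacing $\Lambda_n$ by $\{1,\dots,n\}$ defines $\delta_m^+(y)$, and with it good and bad one-sided configurations. Our result is the following.

THEOREM 1. *Let $\varepsilon\in[0,1)$ and $p_c:=1/(1+\beta^2)$.*

(i) *If $p>p_c$, then all one-sided and all two-sided configurations are good. More precisely, there are $C,c>0$ such that $\delta_m(y)\le Ce^{-cm}$ and $\delta_m^+(y)\le Ce^{-cm}$ for all $m$ and $y$.*

(ii) *If $p<p_c$, then all two-sided configurations are bad, and $\inf_{m,y}\delta_m(y)>0$. If moreover $\varepsilon=0$ or there are at least three colors, then $\delta_m(y)=1$ for all $m$ and $y$.*

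(iii) *If $p<p_c$, there are two colors and $(p,\varepsilon)\ne(\frac12,0)$, then all one-sided configurations are bad, and $\inf_{m,y}\delta_m^+(y)>0$.*

*For two equally likely colors, $p_c=\frac45$.*

The proof carries two ideas of Matzinger's scenery reconstruction [9] over to this question. The first is that a walk which travels between two marked places in the shortest possible time goes straight, and so reads off the scenery between them. We use this in reverse: by choosing the remote observations, we prescribe the scenery in which the walk moves near time $0$. The second idea is to write a scenery as the composition of another scenery with a nearest-neighbor walk, and to study the composition of two walks through their crossings. This allows us to compare two paths which explain the same record, whatever that record is. The scenery of period $0011$, which is central in [9], also appears below.

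We turn to the history of the problem. Den Hollander, Steif and van der Wal [3] classified the bad configurations of the process which records both the steps and the colors. For the colors alone, with two equally likely colors and $\varepsilon=0$, den Hollander and Steif ([2], Conjecture 2.16) conjectured that all two-sided configurations are bad for $p\in[\frac12,\frac45)$ and all are good for $p\in(\frac45,1]$.

The closest earlier work is that of Blachère, den Hollander and Steif [1], on the one-sided problem with two equally likely colors. They proved that all configurations are bad if $\varepsilon=0$ and $p\in(\frac12,\frac45)$, and that all are good if $(p,\varepsilon)$ lies in some neighborhood of $(1,0)$. They also showed that both kinds exist at $(p,\varepsilon)=(\frac12,0)$, so the exception in (iii) is necessary. They conjectured that there is a unique crossover, at $\frac45$, for every $\varepsilon\in[0,1)$, and they sketched a possible approach to the case $\varepsilon>0$, $p<\frac45$. We know of no later progress. Theorem 1 proves both conjectures. The strategy of using the remote record to bring the walk back to its starting place goes back to [1].

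Some of our other tools are classical. The unfolding of a path in Section 4 is that of Hammersley and Welsh [6], and the exchange of the tails of two paths is in the manner of Karlin and McGregor [8]. Conditioning on a constant record gives a walk penalized by its range. The exponent $\frac13$ in Section 2.4 is the one found for that model by Donsker and Varadhan [4]. For such self-attractive walks, the transition to ballistic motion and exponential bounds for the gaps between renewal points are known; see [5, 7]. Here we need bounds which are uniform over all records.

Call $\chi$ a *Gibbs process* if the conditional law of $\chi(0)$ given $\{\chi(k)\}_{k\neq0}$ has a version which is continuous and bounded away from zero. This property can be decided at the critical point as well.

COROLLARY 2. *For every $\varepsilon\in[0,1)$, the color record is a Gibbs process if and only if $p>p_c$.*

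We do not classify the individual configurations at $p=p_c$.

**2. Prescribing a finite piece of the scenery.** In Sections 2 and 3 we assume that $p<p_c$.

2.1. *Simplified example.* This subsection serves only as motivation. Imagine that one site carried a color found nowhere else. Between two sightings of that color the walk would make a loop from a known site. By placing many suitable loops in the remote part of the record, we could make any chosen coloring near that site overwhelmingly likely. If the observations around time $0$ belonged to one more loop, the law of $\chi(0)$ would then be computed in a scenery of our choice.

An i.i.d. scenery has no such site, and we use very long runs of the color $0$ instead. An interval of $\ell$ zeros costs a factor $\beta^\ell$, while the drift rewards a crossing of it by a factor $(p/(1-p))^{\ell/2}$. When $p<p_c$ the cost wins. The likeliest explanation of several long runs is then that they all take place in the same interval, and the two ends of that interval serve as markers.

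2.2. *Representation by a symmetric walk.* Put

$$\lambda:=\sqrt{p_+/p_-},\qquad \rho:=\varepsilon+2\sqrt{p_+p_-},\qquad \kappa:=\sqrt{p_+p_-}/\rho,\qquad h:=\varepsilon/\rho=1-2\kappa .$$

Then $\lambda\ge1$, and $p<p_c$ is equivalent to $\lambda\beta<1$. Let $K$ be the kernel with $K(x,x\pm1)=\kappa$ and $K(x,x)=h$. The transition probabilities of $S$ are $\rho\lambda^{x'-x}K(x,x')$.

For a scenery $\eta$ and a word $w$, let $M_\eta(w;x,x')$ be the probability that the $K$-walk started at $x$ reads $w$ on $\eta$ at times $0,\dots,|w|-1$ and ends at $x'$. If $w^*$ denotes the reversed word, then $M_\eta(w;x,x')=M_\eta(w^*;x',x)$. Moreover,

$$Z(w):=\rho^{1-|w|}P[w]=E\sum_xM_\xi(w;0,x)\lambda^x. \tag{1}$$

DEFINITION 3. A scenery $\eta$ is *marked* if $\eta(x)=0$ for all $x\le0$ and $\eta(1)\ne0$. A word is *framed* if its first and last letters are different from $0$. For a marked scenery $\eta$, we set

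$$W_\eta(w):=M_\eta(w;1,1),\qquad V_\eta(w):=\sum_xM_\eta(w;x,1)\lambda^{x-1}.$$

Both quantities depend only on $\eta(1),\dots,\eta(|w|)$, and $W_\eta(w)=0$ unless $w$ is framed. Let $P^\eta[w]$ be the probability that a walk with the step law of $S$, started at site $1$, begins by reading $w$ on $\eta$. Reversing time gives

$$V_\eta(w)=\rho^{1-|w|}P^\eta[w^*]. \tag{2}$$

2.3. *A test for a given piece of scenery.* The next lemma gives a nonnegative score on loops whose mean is largest exactly when the scenery contains a prescribed piece.

LEMMA 4. *Let $\eta$ be marked and let $r\ge1$. There are a constant $c>0$ and a finitely supported function $f\ge0$ on framed words such that, for every marked scenery $\zeta$,*

$$\sum_wf(w)W_\zeta(w)=c+\mathbf 1\{\zeta=\eta\text{ on }[1,r]\}.$$

PROOF. We first show by induction on $r$ that every function of $\zeta(1),\dots,\zeta(r)$ is a linear combination of the functions $\zeta\mapsto W_\zeta(w)$ with $|w|\le2r-1$. For $r=1$ we have $W_\zeta(a)=\mathbf 1\{\zeta(1)=a\}$.

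For $r>1$, take $w=a_1\cdots a_{r-1}a_ra_{r-1}\cdots a_1$. Exactly one loop of $2r-2$ steps from site $1$ reaches site $r$, namely the one which goes straight out and straight back. Hence

$$W_\zeta(w)=\kappa^{2r-2}\,\mathbf 1\{\zeta(1)\cdots\zeta(r)=a_1\cdots a_r\}+\text{a function of }\zeta(1),\dots,\zeta(r-1).$$

This completes the induction.

The indicator in the lemma therefore equals $\sum_wf_0(w)W_\zeta(w)$ for a real function $f_0$ on the framed words of length at most $2r-1$. The sum of $W_\zeta(w)$ over all these words is $\sum_{i=0}^{2r-2}K^i(1,1)$, which is positive and does not depend on $\zeta$. We obtain $f$ by adding a large positive constant to $f_0$ on these words. □

A NUMERICAL EXAMPLE. Take two colors and $\varepsilon=0$, so that $\kappa=\frac12$. The word $101$ can always be read along the sites $1,0,1$. It can be read along $1,2,1$ exactly when $\zeta(2)=0$. Thus $4W_\zeta(101)=1+\mathbf 1\{\zeta(2)=0\}$.

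2.4. *Long runs as markers.* Fix $d\ge1$ and words $u_0,\dots,u_d$. Assume that $u_1,\dots,u_{d-1}$ are framed, and that the last letter of $u_0$ and the first letter of $u_d$ are not $0$. We separate these words by runs of zeros. To avoid problems of parity, we give the runs binomial lengths:

$$Z_L(u_0,\dots,u_d):=\sum_{j_1,\dots,j_d=0}^L\ \prod_{i=1}^d2^{-L}\binom L{j_i}\ Z(u_0\,0^{j_1+1}\,u_1\cdots0^{j_d+1}\,u_d).$$

Let $\zeta,\zeta'$ be independent marked sceneries, each distributed on $[1,\infty)$ as $\xi$ conditioned on $\xi(1)\ne0$. Put

$$F:=\begin{cases}V_\zeta(u_0)\,V_{\zeta'}(u_d^*),&\lambda>1,\\ (V_\zeta(u_0)+V_{\zeta'}(u_0))\,(V_\zeta(u_d^*)+V_{\zeta'}(u_d^*)),&\lambda=1.\end{cases}$$

LEMMA 5. *There are numbers $D_L$, positive for large $L$, which depend on $d$ but not on the words, such that*

$$\lim_{L\to\infty}\frac{Z_L(u_0,\dots,u_d)}{D_L}=E\Big[F\prod_{i=1}^{d-1}\big(W_\zeta(u_i)+W_{\zeta'}(u_i)\big)\Big].$$

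PROOF. *The weight of one run.* Let $K_\ell$ be the restriction of $K$ to $[1,\ell]$. A run of $j+1$ letters contains $j$ steps, so its binomially averaged weight inside $[1,\ell]$ is an entry of

$$G_\ell:=\Big(\frac{\mathrm{Id}+K_\ell}2\Big)^L.$$

The matrix $(\mathrm{Id}+K_\ell)/2$ has orthonormal eigenvectors $\sqrt{2/(\ell+1)}\,\sin(j\pi x/(\ell+1))$ and eigenvalues

$$\theta_{\ell,j}=1-\kappa\Big(1-\cos\frac{j\pi}{\ell+1}\Big)\in(0,1),\qquad1\le j\le\ell .$$

Write $\theta_\ell:=\theta_{\ell,1}$. Every entry of $G_\ell$ is at most $\theta_\ell^L$. Since $\sin t\ge2t/\pi$ on $[0,\pi/2]$,

$$\theta_{\ell,j}/\theta_\ell\le1-(\theta_\ell-\theta_{\ell,j})\le\exp\big(-2\kappa(j^2-1)/(\ell+1)^2\big).$$

Combine this with $|\sin jt|\le j\sin t$ for $t=\pi/(\ell+1)$. We find that the first eigenvalue dominates, uniformly in $\ell\le L^{2/5}$ and $x,x'\in\{1,\ell\}$:

$$G_\ell(x,x')=(1+o(1))\,g_\ell,\qquad g_\ell:=\frac2{\ell+1}\sin^2\Big(\frac\pi{\ell+1}\Big)\theta_\ell^L. \tag{3}$$

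Define

$$A(t):=\sum_{\ell\ge1}(\lambda\beta)^\ell\theta_\ell^t,\qquad D_L:=(1-\beta)^2\sum_{L^{1/4}\le\ell\le L^{2/5}}\beta^\ell\lambda^{\ell+1}(\kappa^2g_\ell)^d .$$

We have $\lambda\beta<1$ and $-\log\theta_\ell\sim\kappa\pi^2/(2\ell^2)$. The largest terms of $A(t)$ thus have $\ell$ of order $t^{1/3}$, and

$$A(t)=e^{-(c_*+o(1))t^{1/3}},\qquad D_L=e^{-(c_*+o(1))(dL)^{1/3}}, \tag{4}$$

where $c_*:=\min_{x>0}\{-x\log(\lambda\beta)+\kappa\pi^2/(2x^2)\}>0$. The terms of $A(dL)$ with $\ell\notin[L^{1/4},L^{2/5}]$ add up to $O(e^{-cL^{2/5}})$ for some $c>0$, and this is $o(D_L)$.

*All runs use the same interval.* By (1), $Z_L$ is an expectation over $\xi$ of a sum over paths. Each of the $d$ inserted runs is spent in a maximal interval of zeros of $\xi$, which the path enters and leaves at endpoints. The *skeleton* of a path consists of its steps during the words $u_i$, the steps by which it enters and leaves the runs, and the partition of the runs according to the interval they use. The number of skeletons is bounded independently of $L$.

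Fix a skeleton whose partition has classes of sizes $d_1,\dots,d_s$, and fix the lengths $\ell_1,\dots,\ell_s$ of the corresponding intervals. These data determine the positions of the intervals. The intervals must be disjoint, so they are all colored $0$ with probability $\beta^{\ell_1+\dots+\ell_s}$. The displacement of the path is at most $\ell_1+\dots+\ell_s+\sum_i|u_i|$. A run in an interval of length $\ell$ contributes at most $\theta_\ell^L$. After summing over the lengths, the skeleton contributes at most

$$C\prod_{i=1}^sA(d_iL),$$

where $C$ depends on the words but not on $L$. If $s\ge2$, then $\sum_id_i^{1/3}>d^{1/3}$, so this bound is $o(D_L)$ by (4). If $s=1$, the same estimate shows that the lengths outside $[L^{1/4},L^{2/5}]$ contribute $o(D_L)$.

*The main term.* We are left with a single interval, of length $\ell\in[L^{1/4},L^{2/5}]$. By translation invariance we may place it at $[1,\ell]$ and sum over the starting point of the path instead. The set $[1,\ell]$ is a maximal interval of zeros with probability $(1-\beta)^2\beta^\ell$. Given this event, the marked sceneries defined by $\zeta(x):=\xi(1-x)$ and $\zeta'(x):=\xi(\ell+x)$ for $x\ge1$ have the joint law stated before the lemma.

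For large $L$, no word $u_i$ is long enough to cross the interval, so each is read either at its left end or at its right end. For every choice of ends, each run together with its entering and leaving steps contributes $(1+o(1))\kappa^2g_\ell$, by (3). A word $u_i$ with $0<i<d$ contributes $W_\zeta(u_i)$ at the left end and $W_{\zeta'}(u_i)$ at the right end.

If $u_0$ is read at the left end and $u_d$ at the right end, then these two words and the power of $\lambda$ in (1) contribute $\lambda^{\ell+1}V_\zeta(u_0)V_{\zeta'}(u_d^*)$. For $\lambda>1$, the other three choices contribute $O(1)=o(\lambda^{\ell+1})$. For $\lambda=1$, they give the other three terms of $F$. Summing over $\ell$ proves the lemma. □

2.5. *The prescription.* Let $H_m(y)$ be the closed convex hull of the laws $\mu_{\Lambda_n}(\cdot|z)$ with $n\ge m$ and $z=y$ on $\Lambda_m$. If $\Lambda\subset\Lambda_n$, then $\mu_\Lambda(\cdot|z)$ is an average of laws $\mu_{\Lambda_n}(\cdot|z')$ with $z'=z$ on $\Lambda$. Hence $H_m(y)$ contains $\mu_\Lambda(\cdot|z)$ whenever $\Lambda\supset\Lambda_m$ and $z=y$ on $\Lambda_m$. For the same reason, the convex hulls for fixed $n$ increase with $n$. Therefore

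$$\delta_m(y)\ge|\mu(a)-\mu'(a)|\qquad\text{for all }\mu,\mu'\in H_m(y),\ a\in\mathcal C. \tag{5}$$

We define $H_m^+(y)$ in the same way for one-sided configurations. It satisfies (5) with $\delta_m^+$.

PROPOSITION 6. *Let $\eta$ be a marked scenery and let $m\ge1$.*

(a) *Suppose that $v$ ends with $y(-m)\cdots y(-1)$, that $v'$ begins with $y(1)\cdots y(m)$, and that $\sum_aW_\eta(vav')>0$. Then the law on $\mathcal C$ proportional to $a\mapsto W_\eta(vav')$ belongs to $H_m(y)$.*

(b) *Suppose that $v$ begins with $y(1)\cdots y(m)$ and that $P^\eta[v^*]>0$. Then the law $a\mapsto P^\eta[v^*a]/P^\eta[v^*]$ belongs to $H^+_m(y)$.*

PROOF. (a) The positivity assumption implies that the words $vav'$ are framed. Take $f$ and $c$ from Lemma 4 with $r=|vav'|$, and let $e$ be the one-letter word $\eta(1)$. Define

$$X_{k,L}(a):=\sum_{w_1,\dots,w_k}f(w_1)\cdots f(w_k)\,Z_L(e,\,vav',\,w_1,\dots,w_k,\,e).$$

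By (1), this is a finite linear combination of probabilities $P[uvav'u']$, with nonnegative coefficients which do not depend on $a$. So the law proportional to $X_{k,L}$ belongs to $H_m(y)$.

Let $J\in\{0,1,2\}$ be the number of sceneries among $\zeta,\zeta'$ which agree with $\eta$ on $[1,r]$. Lemma 4, and Lemma 5 with $d=k+2$, give

$$\lim_{L\to\infty}X_{k,L}(a)/D_L=E\big[F\,(W_\zeta(vav')+W_{\zeta'}(vav'))\,(2c+J)^k\big].$$

Divide by $(2c+2)^k$ and let $k\to\infty$. Only the event $\{J=2\}$ survives. It has positive probability, and on it $F$ is a positive constant and $W_\zeta(vav')=W_{\zeta'}(vav')=W_\eta(vav')$. The limit is therefore $W_\eta(vav')$ times a positive number independent of $a$. Since $H_m(y)$ is closed, (a) follows.

(b) The word $v$ ends with $\eta(1)\neq0$. Take $r=|v|+1$ and repeat the argument with $Z_L(av,w_1,\dots,w_k,e)$. This time we obtain combinations of probabilities $P[avu]$. On $\{J=2\}$, the variable $F$ is a positive constant times $V_\eta(av)$. By (2), this is proportional to $P^\eta[v^*a]$. □

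**3. Choosing the pieces.** Fix $y$ and $m$. In view of (5), it remains to find marked sceneries for which the laws in Proposition 6 differ by an amount independent of $y$ and $m$.

3.1. *Two-sided configurations.*

PROOF OF THEOREM 1(ii). *Case 1: $\varepsilon=0$, or there are at least three colors.* Fix a color $a$ and let

$$x_a:=1\,y(-m)\cdots y(-1)\,a\,y(1)\cdots y(m)\,111,\qquad n:=|x_a|.$$

Let $\omega$ consist of the first $2n+4$ letters of $00110011\cdots$ if $\varepsilon=0$, and of $012012\cdots$ otherwise. A walk reading $\omega$ cannot pause, either because $\varepsilon=0$ or because consecutive letters differ. It cannot turn back, because letters at distance two differ. So it goes straight.

Let $\eta$ carry the word $x_a\omega$ from site $1$ onward, and zeros everywhere else. Consider the word read by going straight from site $1$ to the end of $\omega$ and straight back. Write it as $vav'$ with $v=1\,y(-m)\cdots y(-1)$. Then $W_\eta(vav')>0$.

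Now suppose that a walk started at $1$ reads $vbv'$ for some color $b$. It begins to read $\omega$ after $n$ steps, at a site $s$ with $1-n\le s\le n+1$. It cannot read $\omega$ leftward, since it would meet $000$, which does not occur in $\omega$. So it reads $\omega$ rightward. If $s\le n-2$, it would meet $111$, which does not occur in $\omega$ either. If $s\in\{n-1,n\}$, the first letter would be $1$ instead of $0$.

Hence $s=n+1$. The walk has reached this site in the shortest possible time, so it has read $x_a$, and $b=a$. By Proposition 6(a), $H_m(y)$ contains the point mass at $a$. As $a$ was arbitrary, $\delta_m(y)=1$.

*Case 2: two colors and $\varepsilon>0$.* Let $\psi$ be the periodic scenery with period $100$ or $110$, starting at site $1$. In either scenery, the color of a site determines how many of its neighbors have each color. The colors read by the $K$-walk on $\psi$ therefore form a Markov chain. Its transition matrix is, respectively,

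$$Q=\begin{pmatrix}h+\kappa&\kappa\\2\kappa&h\end{pmatrix}\qquad\text{or}\qquad Q=\begin{pmatrix}h&2\kappa\\ \kappa&h+\kappa\end{pmatrix}.$$

Let $\eta$ be the marked scenery which agrees with $\psi$ on $[1,\infty)$. Keep $x_a$ and $n$ as in Case 1. Let $Q[x_a]>0$ be the product of the entries of $Q$ along $x_a$. Put

$$B_N(a):=\sum_{|u|=|u'|=N}W_\eta(ux_au')=\sum_{z,z'}K^N(1,z)\,M_\eta(x_a;z,z')\,K^N(z',1).$$

By Proposition 6(a) and convexity, the law proportional to $B_N$ lies in $H_m(y)$ whenever $B_N$ is not identically zero.

Since $h>0$, the local central limit theorem gives

$$\sup_z\Big|\sqrt N\,K^N(1,z)-(4\pi\kappa)^{-1/2}e^{-z^2/(4\kappa N)}\Big|\to0 .$$

In $B_N(a)$, the terms with $z\le0$ vanish, because $x_a$ begins with $1$. Those with $1\le z\le n$ add up to $O(1/N)$. For $z>n$ we may replace $\eta$ by $\psi$. Finally, $K^N(z',1)=K^N(1,z)+o(N^{-1/2})$ uniformly over $|z-z'|\le n$. It follows that

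$$B_N(a)=Q[x_a]\sum_{z\ge1:\ \psi(z)=1}K^N(1,z)^2+o(N^{-1/2}).$$

The last sum is of order $N^{-1/2}$. Hence $H_m(y)$ contains the law $\mu$ with

$$\frac{\mu(0)}{\mu(1)}=\frac{Q(y(-1),0)\,Q(0,y(1))}{Q(y(-1),1)\,Q(1,y(1))}.$$

These odds take the following values.

| $(y(-1),y(1))$ | $(0,0)$ | $(0,1)$ or $(1,0)$ | $(1,1)$ |
|---|---|---|---|
| period $100$ | $(h+\kappa)^2/(2\kappa^2)$ | $(h+\kappa)/h$ | $2\kappa^2/h^2$ |
| period $110$ | $h^2/(2\kappa^2)$ | $h/(h+\kappa)$ | $2\kappa^2/(h+\kappa)^2$ |

In each column the two entries differ by the factor $(1+\kappa/h)^2$. By (5), $\delta_m(y)$ is bounded below by a positive constant. □

3.2. *One-sided configurations.* There are now two colors. Let $\varphi$ be the marked scenery which reads $11001100\cdots$ from site $1$ onward.

PROOF OF THEOREM 1(iii). *Case 1: $\varepsilon>0$.* Let $x:=1\,y(m)\cdots y(1)$. We have $P^\varphi[x]>0$, since $x$ can be read on the sites $0$ and $1$. Every site of $\varphi$ has a neighbor of its own color. So, after reading $x$, the walk sees $y(1)$ again with probability at least $\varepsilon+p_-$. By Proposition 6(b), some $\mu\in H_m^+(y)$ satisfies $\mu(y(1))\ge\varepsilon+p_-$.

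Next let $\eta$ be the marked scenery which reads $1010\cdots$ from site $1$ onward, and start the walk at $1$. Let $E_N$ be the event that it reads $x$ at times $N,\dots,N+m$. At time $N-1$ the walk is in $[1,\infty)$ with probability at least $\frac12$. From there it can read any word by pausing and stepping right. Thus

$$P(E_N)\ge\tfrac12\min\{\varepsilon,p_+\}^{m+1}.$$

On $E_N$, the walk can be outside $[1,\infty)$ at time $N+m$ only if it is in $[1,m]$ at time $N$. The probability of this tends to zero. At a site of $[1,\infty)$, the next color equals the present one with probability exactly $\varepsilon$.

Consequently, given $E_N$, the probability of seeing $y(1)$ at time $N+m+1$ tends to $\varepsilon$. The conditional law of this color is an average of laws from Proposition 6(b), so it lies in $H_m^+(y)$. We conclude that $\delta_m^+(y)\ge p_->0$.

*Case 2: $\varepsilon=0$ and $p>\frac12$.* For equally likely colors this case is due to [1]. Choose neighboring sites $z,z+1$ of color $y(m)$ in $\varphi$, with $z>m+2$. Form two words by reading $\varphi$ straight from $1$ to $z$, or from $1$ to $z+1$, and then appending $y(m-1)\cdots y(1)$.

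Every positive site of $\varphi$ has one neighbor of each color. Hence each of the two words is read by exactly one path from $1$. After their straight parts, these two paths are mirror images about $z+\frac12$. At the final site, the neighbor of color $0$ is therefore on the right for one path and on the left for the other. The next color is $0$ with probability $p$ in one case and $1-p$ in the other. Proposition 6(b) gives $\delta_m^+(y)\ge2p-1$. □

**4. Proof that remote observations are forgotten when $p>p_c$.** We now assume that $p>p_c$, and fix $\gamma\in(0,1)$ such that

$$\frac{p_-}{p_+\beta^2}\le\gamma .$$

A *path* is a map from a finite integer interval to $\mathbb Z$ with increments in $\{-1,0,1\}$. Paths of the random walk are normalized to start at $0$. Let $\Pi(\sigma)$ be the product of the probabilities $p_+,\varepsilon,p_-$ of the steps of $\sigma$. For a word $w$ indexed by the domain of $\sigma$, put

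$$\mathrm{wt}_w(\sigma):=\Pi(\sigma)\,P(\xi\circ\sigma=w),\qquad\text{so that}\qquad P[w]=\sum_\sigma\mathrm{wt}_w(\sigma).$$

DEFINITION 7. A time $t$, other than the last, is a *cut* of $\sigma$ if $\sigma(r)<\sigma(s)$ whenever $r\le t<s$.

The parts of a path before and after a cut visit disjoint sets of sites, so the weight factorizes there. We shall show that two independent paths very likely have a common cut in any long time interval, whichever records they are conditioned to read.

4.1. *Combinatorics.* Let $\sigma$ be a path and let $T$ be a nonempty set of times, not containing the last one. We construct a representation $\sigma=R\circ\sigma'$ in which every $t\in T$ is a cut of $\sigma'$.

Deleting the steps from $t$ to $t+1$, for $t\in T$, splits the domain of $\sigma$ into $|T|+1$ *blocks*. In each block $[i,j]$ we choose a *central section* $[s_0,t_0]$ as follows. All extrema are taken over the block.

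1. In the first block, $s_0=i$ and $t_0$ is the last time at which $\sigma$ is maximal.
2. In the last block, $s_0$ is the first time at which $\sigma$ is minimal and $t_0=j$.
3. In any other block, $s_0$ is the first time at which $\sigma$ takes one of its two extreme values, and $t_0$ is the last time at which it takes the other. If $\sigma$ is constant on the block, the central section is the whole block.

As long as $t_k<j$, let $t_{k+1}$ be the last time in $[t_k,j]$ which maximizes $|\sigma(\cdot)-\sigma(t_k)|$. By induction, $\sigma-\sigma(t_k)$ has a constant nonzero sign on $(t_k,j]$. Hence on $[t_k,t_{k+1}]$ the path stays between its two end values. These sections alternate in direction, and their *widths* $|\sigma(t_{k+1})-\sigma(t_k)|$ are positive and strictly decreasing. We divide $[i,s_0]$ in the same way, working backward from $s_0$ and using first times. The sections so obtained on both sides are the *side sections*.

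A section is *descending* if $\sigma$ is smaller at its end than at its beginning. The central sections of the first and last blocks are not descending. For each ascending side section, the adjacent section toward the center is descending and at least as wide. A descending side section is used in this way at most once, and a central section at most twice. Therefore

$$\text{total width of side sections}\ \le\ 2\times\text{total width of descending sections}. \tag{6}$$

The *unfolding* $\sigma'$ of $\sigma$ at $T$ is obtained by changing the sign of all steps in descending sections, and by replacing the step at each $t\in T$ by $+1$.

In $\sigma'$, every section but the very first stays at or above its initial value. Every section but the very last stays at or below its final value. So the sections of $\sigma'$ occupy intervals which follow each other from left to right, and each $t\in T$ is a cut of $\sigma'$.

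Define a path $R$ on the range of $\sigma'$ by $R(0)=0$ and the following increments. On the intervals occupied by formerly descending sections they equal $-1$. On the intervals occupied by the other sections they equal $+1$. On the edge crossed at $t\in T$ the increment is $\sigma(t+1)-\sigma(t)$. Comparing steps shows that

$$\sigma=R\circ\sigma'.$$

Let $b=b(\sigma,T)$ be the number of increments of $R$ which equal $-1$.

A NUMERICAL EXAMPLE. Take $T=\{6\}$ and the following path.

| $t$ | 0 | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 |
|---|---|---|---|---|---|---|---|---|---|---|---|
| $\sigma(t)$ | 0 | 1 | 0 | 1 | 2 | 1 | 1 | 0 | 1 | 2 | 3 |
| $\sigma'(t)$ | 0 | 1 | 0 | 1 | 2 | 3 | 3 | 4 | 5 | 6 | 7 |

The only descending section is $[4,6]$. Here $(R(0),\dots,R(7))=(0,1,2,1,0,1,2,3)$ and $b=2$. Unfolding gains a factor $(p_+/p_-)^2$ in the steps. It uses four more sites, which loses at most a factor $\beta^4$.

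LEMMA 8. *There are constants $C_0,C_1\ge1$, depending only on $p,\varepsilon,\beta,\gamma$, with the following properties.*

(a) *For every word $w$, we have $\mathrm{wt}_w(\sigma)\le C_0^{|T|}\gamma^{b}\,\mathrm{wt}_w(\sigma')$.*

(b) *At most $3b$ times outside $T$ are cuts of $\sigma'$ without being cuts of $\sigma$.*

(c) *For given $T$ and $\sigma'$, the sum of $\gamma^{b(\sigma,T)/2}$ over all $\sigma$ which unfold to $\sigma'$ is at most $C_1^{|T|+1}$.*

PROOF. (a) Let $z\le|T|$ be the number of zero increments of $R$. In a descending section, the left steps outnumber the right steps by the width of the section. Hence

$$\Pi(\sigma)=(p_-/p_+)^b(\varepsilon/p_+)^z\,\Pi(\sigma').$$

We may assume that $w=\eta\circ\sigma$ for some scenery $\eta$, since otherwise $\mathrm{wt}_w(\sigma)=0$. Then $w=(\eta\circ R)\circ\sigma'$, so $\sigma'$ reads the same word on the scenery $\eta\circ R$.

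The map $R$ sends the range of $\sigma'$ onto the range of $\sigma$. If $R$ has $N$ increments, their sum is $N-2b-z$. Thus the range of $\sigma'$ has at most $2b+z$ more sites than that of $\sigma$. Every color has probability at least $\beta$, so

$$P(\xi\circ\sigma'=w)\ge\beta^{2b+z}P(\xi\circ\sigma=w).$$

This proves (a) with $C_0:=\max\{1,\varepsilon/(p_+\beta)\}$.

(b) If $t$ is a cut of $\sigma'$ and $\sigma'(t)$ is a cut of $R$, then $t$ is a cut of $R\circ\sigma'$. This is the analog for cuts of the rule for crossings in Lemma 5 of [9].

Distinct cuts $t\notin T$ of $\sigma'$ correspond to distinct nonzero increments of $R$. Among the increments of $R$, exactly $b$ go down. An upward increment occurs at a cut of $R$ unless $R$ also crosses the same edge downward. An edge crossed downward $k\ge1$ times is crossed upward at most $k+1\le2k$ times. So at most $b+2b$ nonzero increments of $R$ fail to occur at cuts of $R$.

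(c) From $T$ and $\sigma'$ we know the interval occupied by each unfolded block. Its side sections lie at the ends of this interval, in order of width, with the narrowest outermost. So $R$, and hence $\sigma$, is determined by the steps of $\sigma$ at $T$ together with the following data for each block: whether the central section is descending, and the two sets of widths of its side sections. By (6), $\gamma^{b/2}$ is at most the product of $\gamma^{k/4}$ over all side sections, where $k$ is the width of the section. This proves (c) with

$$C_1:=6\prod_{k\ge1}(1+\gamma^{k/4})^2<\infty.\qquad\square$$

4.2. *Probability bounds.*

PROPOSITION 9. *There are $C,c>0$ such that, for every word $v$ of length $m\ge1$ and all words $u,u',w,w'$, possibly empty,*

$$(1-Ce^{-cm})\,P[uvw]\,P[u'vw']\le P[uvw']\,P[u'vw].$$

PROOF. Index the words so that $v$ always occupies the times $1,\dots,m$, and let $I:=\{1,\dots,m-1\}$. Give a pair of paths the weight

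$$\mathrm{wt}(\sigma,\tau):=\mathrm{wt}_{uvw}(\sigma)\,\mathrm{wt}_{u'vw'}(\tau).$$

The total weight is $Y:=P[uvw]P[u'vw']$. Let $U(\sigma,\tau)$ be the set of common cuts of $\sigma$ and $\tau$ in $I$. Let $Y_0$ be the total weight of the pairs for which this set is empty.

*High probability of a common cut.* Fix a nonempty $T\subset I$. Take a pair with $U(\sigma,\tau)=\varnothing$ and unfold both paths at $T$. Write $b:=b(\sigma,T)$, $b':=b(\tau,T)$ and $U:=U(\sigma',\tau')$. Then $T\subset U$. Lemma 8(b) gives $|U|-|T|\le3(b+b')$, and so

$$\gamma^{b+b'}\le\gamma^{(|U|-|T|)/6}\,\gamma^{b/2}\,\gamma^{b'/2}.$$

Apply Lemma 8(a) to both paths and sum with the help of Lemma 8(c). This yields

$$Y_0\le C_1^2\sum_{(\sigma',\tau'):\,U\supset T}\mathrm{wt}(\sigma',\tau')\,(C_0C_1)^{2|T|}\,\gamma^{(|U|-|T|)/6}. \tag{7}$$

Inequality (7) also holds for $T=\varnothing$, as one sees by keeping only the terms with $U=\varnothing$.

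Let $s:=(1-\gamma^{1/6})/(C_0C_1)^2$. Multiply (7) by $s^{|T|}$ and sum over all $T\subset I$. For every $U$ we have

$$\sum_{T\subset U}(1-\gamma^{1/6})^{|T|}\,\gamma^{(|U|-|T|)/6}=1 .$$

Therefore

$$(1+s)^{m-1}\,Y_0\le C_1^2\,Y. \tag{8}$$

*Exchanging the tails.* Suppose that $U(\sigma,\tau)\ne\varnothing$, and let $t$ be its smallest element. Exchange the steps which the two paths make from time $t$ on. We obtain a path $\tilde\sigma$ indexed like $uvw'$ and a path $\tilde\tau$ indexed like $u'vw$, and $t$ is a cut of both.

For a path with a cut at $t$, whether an earlier time is a cut depends only on the path up to time $t$. So $t$ is still the first common cut in $I$, and the exchange is injective.

At a cut, the weight of a path is $p_+$ times the product of the weights of its two parts. Since the cut lies inside the common word $v$, this gives

$$\mathrm{wt}_{uvw'}(\tilde\sigma)\,\mathrm{wt}_{u'vw}(\tilde\tau)=\mathrm{wt}(\sigma,\tau).$$

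Hence $Y-Y_0\le P[uvw']P[u'vw]$. Together with (8), this proves the proposition. □

PROOF OF THEOREM 1(i). Apply Proposition 9 as stated and with $w,w'$ interchanged. We get $m_0$ and $C'$ such that, whenever $|v|=m\ge m_0$,

$$\Big|\log\frac{P[uvw]\,P[u'vw']}{P[uvw']\,P[u'vw]}\Big|\le C'e^{-cm}. \tag{9}$$

Let $v_-:=y(-m)\cdots y(-1)$ and $v_+:=y(1)\cdots y(m)$, and let $a,a'$ be colors. Use (9) first with $v=v_+$ to remove the remote future, and then with $v=v_-$ to remove the remote past. For all words $u,w$ we obtain

$$\Big|\log\frac{P[uv_-av_+w]}{P[uv_-a'v_+w]}-\log\frac{P[v_-av_+]}{P[v_-a'v_+]}\Big|\le2C'e^{-cm}. \tag{10}$$

Thus, for $n\ge m$ and $z=y$ on $\Lambda_m$, the ratio $\mu_{\Lambda_n}(a|z)/\mu_{\Lambda_m}(a|y)$ is $1+O(e^{-cm})$, uniformly in $a,n,y,z$. This gives the bound on $\delta_m(y)$. A single use of (9) compares $P[av_+w]/P[a'v_+w]$ with $P[av_+]/P[a'v_+]$ and gives the bound on $\delta_m^+(y)$. The values $m<m_0$ are covered by enlarging the constant. □

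**5. Why the record is Gibbs exactly when $p>p_c$.** It remains to prove Corollary 2.

Suppose first that $p>p_c$. By (10), the functions $y\mapsto\mu_{\Lambda_n}(a|y)$ converge uniformly, so their limit is continuous. By (10) with $m=m_0$, the limit is bounded away from zero. By martingale convergence it is a version of the conditional probability. Hence $\chi$ is Gibbs.

Suppose now that $p\le p_c$. If $\chi$ were Gibbs, all the numbers $\mu_\Lambda(a|y)$ would have a common positive lower bound, being averages of the version in the definition. It is therefore enough to show that

$$\inf_{i,j\ge0}\frac{P[0^i\,1\,0^j]}{P[0^{i+j+1}]}=0. \tag{11}$$

Let $N_n$ be the number of sites visited at times $1,\dots,n$. Then $P[0^n]=E[\beta^{N_n}]$. A word $0^i10^j$ can be read only if the site carrying the $1$ is visited exactly once. Consequently,

$$\sum_{i+j=n-1}P[0^i\,1\,0^j]\le\frac{\nu(1)}\beta\,E[N_n\beta^{N_n}]. \tag{12}$$

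We use the symmetric walk of Section 2.2, now with $\lambda\beta\le1$. The displacement of a path is at most $N_n$. So, for each $\alpha>0$, the quantity $\rho^{1-n}E[\beta^{N_n};N_n>\alpha n]$ is at most the probability that the $K$-walk visits more than $\alpha n$ sites in $n-1$ steps. By Hoeffding's inequality, this is exponentially small in $n$.

On the other hand, keep only the loops which start at the left end of an interval of $\ell$ sites and stay inside it. For odd $n$, the spectral decomposition of $K_\ell$ gives

$$\rho^{1-n}E[\beta^{N_n}]\ge\beta^\ell K_\ell^{\,n-1}(1,1)\ge c_\ell\Big(h+2\kappa\cos\frac\pi{\ell+1}\Big)^{n-1},\qquad c_\ell>0 .$$

Since $h+2\kappa=1$ and $\ell$ is arbitrary, the left-hand side is at least $e^{-o(n)}$ along odd $n$. It follows that $E[N_n\beta^{N_n}]=o(n)\,P[0^n]$ along odd $n$. The sum in (12) has $n$ terms, so its smallest term is $o(1)P[0^n]$. This proves (11), and with it Corollary 2. □
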